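# When is iterated INLA exact? A sharp smoothness threshold for linear and non-linear SPDE models of point patterns

Claude

*Autonomous unpublished manuscript*

## Abstract

The integrated nested Laplace approximation (INLA) is a standard tool for fitting log-Gaussian Cox processes, and its iterated version fits latent fields driven by non-linear stochastic partial differential equations (SPDEs). We determine when the resulting posterior for the noise precision becomes correct as sampling effort grows, for Matérn, diffusion-based and logistic growth fields on a periodic domain. Let $\nu$ be the smoothness of the field and $D$ the dimension, with time counted twice. The total variation distance between the INLA posterior and the exact posterior tends to zero if and only if $\nu>D/4$. Below this threshold the distance tends to one, and the coverage of credible intervals tends to zero. At the threshold, the two posteriors differ by an explicit number of standard deviations. The bias can be computed from the marginal variances that INLA already returns, and subtracting it restores exactness at the threshold. Pointwise intervals for the latent field are asymptotically correct for every $\nu$. The space-time structure recently proposed for modelling biological invasions in two dimensions lies exactly at the threshold.

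## 1 Introduction

Point patterns of animal sightings or disease cases are commonly modelled as Cox processes with a latent log intensity. The SPDE approach (Lindgren et al., 2011, 2024) supplies the latent field, and INLA (Rue et al., 2009) replaces the integral over that field with a Laplace approximation (see Simpson et al., 2016). Anderka et al. (2024) adapted this method to non-linear SPDEs by repeated linearisation. Blackman et al. (2026) extended it to two spatial dimensions and non-Gaussian observations, and applied it to logistic population growth.

The purpose of these models is to estimate interpretable parameters with honest uncertainty. Two approximations stand in the way: the dynamics are linearised, and an infinite-dimensional integral is treated as Gaussian. Additional data make each local feature of the posterior more nearly Gaussian, but they also increase the number of features that can be resolved. It is therefore unclear whether more data make the approximation better or worse.

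### 1.1 Accuracy of Laplace approximations

Rue et al. (2009) relate the error of INLA heuristically to the effective number of parameters $p$ and the sample size $n$. Taylor and Diggle (2014) examine its accuracy for Cox processes by simulation. Bias in Laplace estimates of variance components is familiar in mixed models (Breslow and Lin, 1995), and corrections have been proposed (Ferkingstad and Rue, 2015; Lai et al., 2026).

Rigorous results mostly concern other settings. Shun and McCullagh (1995), Ogden (2021) and Katsevich and Katsevich (2026) expand Laplace integrals of growing finite dimension. Ogden (2017) shows that inference with an approximate likelihood is valid when the error in its score is small relative to the square root of the information. Total variation bounds for Gaussian approximations of the whole latent posterior require $p^3\ll n$ (Spokoiny, 2022), or at best $p^2\ll n$ (Kasprzak et al., 2022; Katsevich, 2023; Katsevich and Spokoiny, 2025). In our models, the weaker of these conditions means $\nu>D/2$. This excludes both the usual Matérn field with $\nu=1$ in the plane and the model of Blackman et al. For SPDEs observed with noise, Pasemann and Reiß (2025) obtain information bounds for linear equations with Gaussian errors.

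### 1.2 Contribution

We find the leading error of the INLA posterior for the noise precision, over the full range of smoothness in the models of Section 2.1. The approximation is asymptotically exact precisely when $p\ll n^{2/3}$, that is, when $\nu>D/4$. The threshold and the formula for the bias are the same with and without the non-linear growth term, so the Laplace step is responsible for the error. To our knowledge, this is the first sharp validity theorem for INLA with a continuously indexed latent field.

The proof compares scores, following Ogden (2017), and its leading term is the second-order Laplace correction of Shun and McCullagh (1995). To control the remainder, we combine Gaussian integration by parts with the fact that the true field is itself a draw from the posterior (the Nishimori identity; see Zdeborová and Krzakala, 2016). Writing the non-linear field as a smoother perturbation of a Gaussian one follows Da Prato and Debussche (2003).

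Section 2 states the results, Section 3 applies them to logistic growth, and Section 4 discusses their limits. Complete proofs are in the Supplementary Material.

## 2 Methods

### 2.1 The SPDE models

Let $\mathbb T$ be a flat torus of unit volume, and fix $\kappa,\xi,g>0$. We consider two families. Each has a differential operator $L$ and a precision operator $Q$ with Fourier symbol $q$.

**(M) Matérn fields.** Here $\mathbb T$ has dimension $d\le3$, $\nu>0$, $D=d$, and
$$L=\kappa^2-\xi\nabla^2,\qquad q(k)=(\kappa^2+|k|^2)^{\nu+d/2}.$$

**(ST) Diffusion-based space-time fields.** Here $\mathbb T$ has one time dimension and $d\in\{1,2\}$ space dimensions, $D=d+2$, and
$$L=\partial_t+\kappa^2-\xi\nabla^2,\qquad q(\omega,k)=\{\omega^2+(\kappa^2+\xi|k|^2)^2\}(1+g|k|^2)^\gamma .$$
We require $0\le\gamma<d$ and $\nu:=\gamma+1-d/2>0$.

Let $w\sim N(0,(\tau Q)^{-1})$. The log abundance $v$ solves
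$$Lv=\alpha-\beta e^v+Lw,\qquad \alpha\in\mathbb R,\quad\beta\ge0. \tag{1}$$
With $G=L^{-1}$, this means $v+G(\beta e^v-\alpha)=w$, which has a unique continuous solution (Section S1). In case (ST), the noise $Lw$ is white in time and has spatial precision $\tau(1-g\nabla^2)^\gamma$. Taking $\beta=0$ gives a Gaussian field.

Given $v$, we observe a Poisson process $N$ with intensity $ne^v$, and we let $n\to\infty$. The unknown parameter is $\theta=\log\tau$. Its prior density $\pi$ is continuously differentiable on $\mathbb R$, positive in the interior of a compact interval $\Theta$, and zero elsewhere. All probabilities refer to the joint law in which the true value $\theta_0=\log\tau_0$ is drawn from $\pi$. The exact log-likelihood is
$$\Lambda(\theta)=\log\mathbb E_\theta\exp\Big(\langle N,v\rangle-n\int e^v\Big),$$
where the expectation is over $w$, and the exact posterior is $\pi(\theta\mid N)\propto\pi(\theta)e^{\Lambda(\theta)}$.

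The relevant scales are
$$r=\frac{D}{2\nu+D},\qquad p=n^r,\qquad \varepsilon=\sqrt{p/n},\qquad \ell=n^{-1/(2\nu+D)}.$$
The data resolve $p=\ell^{-D}$ cells of spatial width $\ell$, each with error of order $\varepsilon$.

### 2.2 Iterated INLA

Let $v_0$ be a continuous linearisation point computed from $N$, and put $b=\beta e^{v_0}$. Replacing $e^v$ in (1) by $e^{v_0}(1+v-v_0)$ gives the Gaussian field
$$\mu+Jw,\qquad J=(I+Gb)^{-1},\qquad \mu=JG(\alpha-b+bv_0).$$
For each $\theta$, let $\hat w$ maximise the strictly concave function
$$\psi\mapsto\langle N,\mu+J\psi\rangle-n\int e^{\mu+J\psi}-\tfrac\tau2\langle\psi,Q\psi\rangle . \tag{2}$$
Define
$$\hat v=\mu+J\hat w,\quad a=ne^{\hat v},\quad H=\tau Q+J^*aJ,\quad \Sigma=JH^{-1}J^*,\quad s(x)=\Sigma(x,x).$$
INLA approximates the field by $N(\hat v,\Sigma)$ and the log-likelihood by
$$\tilde\Lambda(\theta)=\text{the maximum of (2)}-\tfrac12\log\det\{I+(\tau Q)^{-1/2}J^*aJ(\tau Q)^{-1/2}\}.$$
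Its posterior is $\tilde\pi(\theta\mid N)\propto\pi(\theta)e^{\tilde\Lambda(\theta)}$. These are the usual INLA formulae, written without a mesh. When $\beta=0$, the point $v_0$ plays no role and the method is ordinary INLA.

Following Erdős et al. (2013), write $X\prec Y$ if, for all $\eta,A>0$, we have $\mathbb P(|X|>n^\eta Y)\le n^{-A}$ for large $n$. When $\beta>0$, we assume that
$$\|v_0-v\|_\infty\prec\varepsilon. \tag{3}$$
The algorithm supplies such a point. Starting from a kernel estimate, a fixed number of undamped updates achieves (3), and further Type I or Type II updates preserve it (Section S3). When $\beta=0$, we simply read $b=0$ throughout.

### 2.3 Accuracy of the approximate posterior

Let $q_0=|k|^{2\nu+d}$ in case (M), and $q_0=(\omega^2+\xi^2|k|^4)(g|k|^2)^\gamma$ in case (ST). Let $\Gamma$ be the function on Euclidean space with Fourier transform $(1+q_0)^{-1}$, and set
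$$A_1=\Gamma(0),\qquad A_3=\int\Gamma^3,\qquad c_*=\frac{D\,A_3}{6\nu A_1^2}.$$
These constants are positive, because $(1+q_0)^{-1}$ is positive, bounded and integrable.

Let $\tilde\theta$ maximise $\tilde\Lambda$ on $\Theta$. With $\hat v$, $a$ and $s$ evaluated at $\tilde\theta$, put
$$\tilde I=\frac{1-r}{2}\int as,\qquad \tilde B=c_*\,\frac{\int as^2}{\int as}. \tag{4}$$

**Theorem 1.** *In either family, under (3), the following hold in probability.*

*(a) $d_{TV}\{\tilde\pi(\cdot\mid N),\,N(\tilde\theta,\tilde I^{-1})\}\to0$, and*
$$\frac{\tilde I}{p}\to\frac{1-r}{2}A_1\tau_0^{-r}\int e^{rv},\qquad \frac{\tilde B}{\varepsilon^2}\to c_*A_1\tau_0^{-r}\,\frac{\int e^{(2r-1)v}}{\int e^{rv}}.$$

*(b) $\tilde\theta-\theta_0=\tilde B\{1+o_P(1)\}+O_P(p^{-1/2})$.*

*(c) If $\nu\ge D/4$, then $d_{TV}\{\pi(\cdot\mid N),\,N(\tilde\theta-\tilde B,\tilde I^{-1})\}\to0$.*

*(d) For every $\nu$ and every fixed $x$, the total variation distance between the exact posterior of $v(x)$ and $N(\hat v(x),s(x))$ tends to zero.*

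Thus INLA overestimates the precision. Measured in posterior standard deviations, its bias has order $\varepsilon^2\sqrt p=n^{3r/2-1}$. The exponent vanishes when $\nu=D/4$.

**Corollary 2.** *Let $\Phi$ be the standard normal distribution function, and consider the equal-tailed INLA interval of nominal level $2\Phi(z)-1$.*

1. *If $\nu>D/4$, then $d_{TV}\{\tilde\pi(\cdot\mid N),\pi(\cdot\mid N)\}\to0$ in probability, and the coverage tends to the nominal level.*
2. *If $\nu=D/4$, the distance tends in probability to $2\Phi(Z/2)-1$, where*
$$Z=\frac{c_*A_1^{3/2}}{\tau_0}\,\frac{\int e^{v/3}}{(6\int e^{2v/3})^{1/2}}>0. \tag{5}$$
*The coverage tends to $\mathbb E\{\Phi(Z+z)-\Phi(Z-z)\}$, which is below the nominal level.*
3. *If $\nu<D/4$, the distance tends to one in probability, and the coverage tends to zero.*

*For all $\nu\ge D/4$, shifting the INLA posterior by $-\tilde B$ makes it asymptotically exact.*

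These results rest on two propositions. The first describes the approximate likelihood, and the second compares it with the exact one.

**Proposition 3.** *Put $\mathcal P(\theta)=A_1e^{-r\theta}\int e^{rv}$. In probability, in $C^1(\Theta)$,*
$$p^{-1}\tilde\Lambda'(\theta)\to\tfrac12(1-r)\,\mathcal P(\theta)\,(1-e^{\theta-\theta_0}).$$

**Proposition 4.** *We have $\mathbb E\,\Lambda'(\theta_0)^2\le Cp$. With $a$ and $s$ evaluated at $\theta_0$,*
$$\Lambda'(\theta_0)-\tilde\Lambda'(\theta_0)=-\frac{rA_3}{6A_1^2}\int as^2+o_P(n\varepsilon^4+\sqrt p).$$

The leading term is, to first order, the $\theta$-derivative of
$$\frac1{12}\iint a(x)a(z)\Sigma(x,z)^3\,dx\,dz.$$
This is the analogue for a field of the term $1/(12m)$ in Stirling's series for $\log m!$. There are $p$ cells with about $n/p$ points each, so the term has order $p^2/n$. It matters once it reaches $\sqrt p$, the standard deviation of the score.

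## 3 Application to the Logistic Growth Equation

With $\beta=\alpha/K$, equation (1) describes logistic growth at rate $\alpha$ with carrying capacity $K$, together with diffusion on the log scale. The log-transformed equation of Blackman et al. (2026) also contains a term in $|\nabla v|^2$. They evaluate this term at the linearisation point and move it into the mean. Their precision matrix is therefore a discretisation of the one obtained from (1), with $d=2$ and $\gamma=1$. Our additional term $\kappa^2v$ makes the periodic problem well posed, and $\kappa$ does not appear in $c_*$ or $A_1$.

For this model $\nu=1$ and $D=4$, so the second case of Corollary 2 applies. The bias and the posterior standard deviation both decrease as $n^{-1/3}$, and further sampling does not remove the undercoverage. Integrating over $\omega$ gives
$$A_1=\frac{1}{4\pi g^{2/3}\xi^{1/3}}\int_0^\infty(1+u^6)^{-1/2}\,du .$$
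For a given field $v$, the standardised bias (5) is thus proportional to $1/(\tau_0g\sqrt\xi)$. It is small when the noise is weak, and larger when strong local noise is combined with slow dispersal. The correction (4) needs only the mode and the marginal variances.

Table 1 places this model among other common choices. The last row has the dimension and noise used by Anderka et al. (2024). Their observations were Gaussian, whereas the failure shown here arises with point patterns.

| Latent field | $D$ | $\nu$ | Bias | Posterior s.d. | Limiting coverage |
|---|---|---|---|---|---|
| Matérn, plane | 2 | 1 | $n^{-1/2}$ | $n^{-1/4}$ | nominal |
| Matérn, plane | 2 | 1/2 | $n^{-1/3}$ | $n^{-1/3}$ | below nominal |
| Logistic growth, $d=2$, $\gamma=1$ | 4 | 1 | $n^{-1/3}$ | $n^{-1/3}$ | below nominal |
| Matérn, three dimensions | 3 | 1/2 | $n^{-1/4}$ | $n^{-3/8}$ | zero |
| Space-time white noise, $d=1$ | 3 | 1/2 | $n^{-1/4}$ | $n^{-3/8}$ | zero |

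*Table 1: Orders of the INLA bias and posterior standard deviation for $\log\tau$.*

## 4 Conclusion

For the models studied here, INLA and iterated INLA give asymptotically correct pointwise maps at every smoothness. They give correct uncertainty for the noise precision exactly when $\nu>D/4$. An accurate map is therefore no guarantee of an accurate parameter posterior.

### 4.1 Limitations

The theorem treats one hyperparameter, with the others known, on a periodic domain. Coverage is averaged over the prior. We analyse the continuum formulae, so a fixed coarse mesh or time step defines a different problem. The gradient term of the log-transformed Fisher–KPP equation is not covered.

### 4.2 Future Research

The natural next steps are joint estimation of the precision and the dispersal coefficient, and inclusion of the gradient term. Below the threshold, (4) removes the leading bias, but we have not shown that what remains is smaller than the posterior standard deviation. Higher-order corrections should be needed for very rough fields.

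---

# Supplementary Material

## S1 Preliminaries

Throughout, $\delta>0$ is a small constant that depends only on the model and may decrease from line to line. Bounds are uniform over $\theta\in\Theta$ and over points of $\mathbb T$. A bound on a function refers to its supremum norm unless another norm is shown. The symbol $O_\prec(Y)$ denotes a term that is $\prec Y$, and operators on $L^1$ are also applied to finite signed measures. Write
$$\bar a=ne^v,\qquad M=N-\bar a,\qquad \rho(u)=e^u-1-u .$$

**The dynamics.** The operator $G$ is convolution with a non-negative kernel. The heat kernel formula and $D\le4$ give
$$\|G(\cdot+z)-G\|_1\le C|z|^\delta,\qquad |\{G>t\}|\le Ct^{-2}.$$
For bounded $b\ge0$, the Feynman–Kac formula shows that the kernel of $G_b=(L+b)^{-1}$ lies between $0$ and $G$. Since $(I+Gb)^{-1}=I-G_bb$, both this operator and its inverse have norm at most $C(1+\|b\|_\infty)$ on every Lebesgue space.

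The function $u=v-w$ must solve $Lu+\beta e^we^u=\alpha$. The constants $-\|w\|_\infty-C$ and $\max(\alpha,0)/\kappa^2$ are a subsolution and a supersolution. Monotone iteration therefore gives a solution with $\|v\|_\infty\le2\|w\|_\infty+C$. It is unique, because the difference of two solutions is annihilated by $I+Gb$ for some $b\ge0$.

By the implicit function theorem, $w\mapsto v$ is smooth. Its derivative is $J_v=(I+Gb_v)^{-1}$, where $b_v=\beta e^v$. Gaussian tails and the Hölder continuity of $w$ give $e^{C\|v\|_\infty}\prec1$ and $\|v\|_{C^\delta}\prec1$.

Subtracting the linearised equation from (1), and using the resolvent identity, gives
$$v=\mu+Jw-c,\quad c=JG\{b\rho(v-v_0)\},\qquad J_v=J-G_{b_v}(b_v-b)J. \tag{S1}$$

**Constant coefficients.** Let $\Gamma_\lambda$ be the kernel of $(\tau Q+\lambda)^{-1}$. After rescaling frequencies, $\Gamma_\lambda(0)$ and $\int\Gamma_\lambda^3$ are Riemann sums in Fourier space, dominated using $(1+q_0)^{-1}$. Hence, as $\lambda\to\infty$,
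$$\Gamma_\lambda(0)\sim A_1\lambda^{-1}(\lambda/\tau)^r,\qquad \int\Gamma_\lambda^3\sim A_3\lambda^{-3}(\lambda/\tau)^{2r}. \tag{S2}$$
Also $\|\Gamma_\lambda\|_2^2\le\Gamma_\lambda(0)/\lambda$.

We write $f^\eta$ for the convolution of $f$ with a Jackson kernel of degree $n^\eta$. If $f$ is Hölder in $L^1$ or in $L^\infty$, then in that norm $f-f^\eta$ is $O(n^{-\eta\delta})$, while $Qf^\eta$ and the first derivatives of $f^\eta$ are $O(n^{C\eta})$.

**Lemma S1.**

*(a) $(Q+n)^{-1}M\prec\varepsilon$ and $Q(Q+n)^{-1}w\prec\varepsilon$.*

*(b) Each of $G^*M$ and $G_{b_v}^*M$ can be written as $Y_1+Y_2$, with $\|Y_1\|_2\prec\sqrt n$ and $\|Y_2\|_1\prec1$.*

*(c) The Fourier coefficients of $M$ at frequencies up to $n$ are $\prec\sqrt n$.*

*Proof.* Given $w$, the measure $M$ is a compensated Poisson process. By (S2), the first field in (a) has variance and jumps $\prec\varepsilon^2$. The second field is Gaussian with variance $O(\varepsilon^2)$. Apply Bernstein's inequality and the Gaussian tail bound on a grid of polynomial size. Both fields have Hölder norm $\prec n^C$, so the bounds extend to $\mathbb T$. Part (c) also follows from Bernstein's inequality.

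For (b), split the kernel according to whether $G\le n$ or $G>n$. The first part has squared $L^2$ norm $O(\log n)$, and Bernstein's inequality in Hilbert space (Pinelis, 1994) bounds $Y_1$. The second part has $L^1$ norm $O(1/n)$, and the total variation of $M$ is $\prec n$. ∎

## S2 The Gaussian covariance

Call a weight $a=ne^\varphi$ *admissible* if $\varphi$ is continuous, $e^{\|\varphi\|_\infty}\prec1$, and
$$|\varphi(x)-\varphi(z)|\prec|x-z|^\delta+n^{-\delta}.$$
In this section $a$ is any admissible weight, and $b$ is any function with $0\le b\prec1$. Define $J$, $H$ and $\Sigma$ from them as before. Put
$$\Sigma_x=\Sigma(\cdot,x),\qquad \Gamma^x=\Gamma_{a(x)}(\cdot-x),\qquad \mathcal E_x=(a-a(x))\Gamma^x,\qquad T=I-\Sigma a.$$

**Lemma S2.**

*(a) $\|\Sigma_x\|_1\prec1/n$, $\ \|\Sigma_x\|_2\prec\varepsilon/\sqrt n$ and $\|\Sigma_x\|_\infty\prec\varepsilon^2$. The same bounds hold for the kernel of $H^{-1}$.*

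*(b) $\|\Sigma_x-\Gamma^x\|_\infty\prec n^{-\delta}\varepsilon^2$ and $\|\mathcal E_x\|_2\prec n^{-\delta}\sqrt p$.*

*(c) If $f$ has Hölder norm $\prec1$, then $Tf\prec n^{-\delta}$.*

*Proof.* We first treat $\Sigma_0=(\tau Q+a)^{-1}$ by freezing the coefficient $a$. The operator inequality $\Sigma_0\le(\tau Q+\min a)^{-1}$ gives the $L^2$ and $L^\infty$ bounds in (a) for $\Sigma_0$. Applying $\tau Q+a$ to $\Gamma^x$ gives
$$\Sigma_{0,x}=\Gamma^x-\Sigma_0\mathcal E_x. \tag{S3}$$
We claim that
$$\|\Gamma^x\|_1\prec1/n,\qquad\|\mathcal E_x\|_2\prec n^{-\delta}\sqrt p,\qquad \|\Sigma_0\|_{1\to1}\prec1/n. \tag{S4}$$
In proving this, $\lambda=a(x)$, so that $\lambda/n\prec1$ and $n/\lambda\prec1$. Symbol bounds are converted into kernel bounds by integration by parts and Poisson summation.

*Step 1: case (M).* Subtract from $\lambda/(\tau q+\lambda)$ a smooth cut-off at frequency $1/\ell$, and split the remainder into dyadic blocks $|k|\asymp R$. A block has size
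$$\prec\min(R\ell,1/(R\ell))^{2\nu+d},$$
and each derivative contributes a factor $1/R$. Its kernel has $L^1$ norm of the same size and decays rapidly beyond distance $1/R$. Summing the blocks gives
$$\|\Gamma_\lambda\|_1\prec1/n,\qquad \int|z|^\delta|\Gamma_\lambda(z)|\,dz\prec\ell^\delta/n .$$
Thus $\|\mathcal E_x\|_1\prec n^{-\delta}$. Interpolation with $\|\mathcal E_x\|_\infty\prec p$ gives the $L^2$ bound. Taking $L^1$ norms in (S3) and absorbing the last term proves (S4).

*Step 2: case (ST).* Split the symbol into dyadic blocks $|k|\asymp R\ge1$ in the spatial frequency only. Put $\Omega_R^2=R^4+nR^{-2\gamma}$, and note that $\Omega_R\gtrsim\ell^{-2}$. On a block, $(\tau q+\lambda)^{-1}\prec R^{-2\gamma}(\omega^2+\Omega_R^2)^{-1}$. Each $k$-derivative contributes a factor $1/R$, and each $\omega$-derivative a factor $1/(|\omega|+\Omega_R)$. For every $A$, the block kernel at time lag $t$ and spatial lag $z$ is therefore
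$$\prec\frac{R^d\Omega_R}{n+R^{4+2\gamma}}\,(1+R|z|+\Omega_R|t|)^{-A}.$$
Summation gives $\|\Gamma^x\|_1\prec1/n$.

Fix a small $\eta>0$ and write $\mathcal E_x=\mathcal E_x'+\mathcal E_x''$, where $\mathcal E''_x$ comes from the blocks with $R\le n^\eta$. Let $\mathcal X$ be the space $L^1$ in time with values in $L^2$ in space. The block bound gives
$$\|\mathcal E_x'\|_1\prec n^{-\eta\delta},\quad \|\mathcal E_x'\|_\infty\prec p,\quad \|\mathcal E_x''\|_2\prec n^{1/4+\eta d/2},\quad \|\mathcal E_x''\|_{\mathcal X}\prec n^{\eta d/2}.$$
Since $\gamma<d$, we have $r>1/2$, and the $L^2$ bound in (S4) follows.

It remains to show that
$$\|\Sigma_0\|_{\mathcal X\to\mathcal X}\prec1/n. \tag{S5}$$
Indeed, (S3) and (S5) give $\|\Sigma_0\|_{1\to1}\prec n^{\eta d/2-1}$ after absorbing the term with $\mathcal E_x'$, and $\eta$ is arbitrary.

To prove (S5), freeze $a$ in time only. Let $Q_\omega$ be the spatial operator with symbol $q(\omega,\cdot)$, and let $\mathcal G(\omega)=(\tau Q_\omega+a(t_0,\cdot))^{-1}$ act on spatial $L^2$. The symbol $m(k)=(1+g|k|^2)^\gamma$ satisfies
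$$m(k)(\omega^2+\ell^{-4})\le C\{q(\omega,k)+n\}.$$
Since $\partial_\omega Q_\omega=2\omega m$, differentiating the resolvent gives
$$\|\partial_\omega^j\mathcal G(\omega)\|\prec(n+\omega^2)^{-1}(|\omega|+\ell^{-2})^{-j},\qquad j=0,1,2.$$
A dyadic decomposition in $|\omega|+\ell^{-2}$ shows that its time kernel $\mathcal K_{t_0}$ satisfies
$$\int\|\mathcal K_{t_0}(t)\|\,dt\prec1/n,\qquad\int|t|^\delta\|\mathcal K_{t_0}(t)\|\,dt\prec\ell^{2\delta}/n .$$
Set $\Pi f(t)=\int\mathcal K_{t_0}(t-t_0)f(t_0)\,dt_0$. Then $(\tau Q+a)\Pi-I$ has kernel $\{a(t,\cdot)-a(t_0,\cdot)\}\mathcal K_{t_0}(t-t_0)$, and so has norm $\prec n^{-\delta}$ on $\mathcal X$. A Neumann series proves (S5), and hence (S4).

By (S3), (S4) and the Cauchy–Schwarz inequality, parts (a) and (b) hold for $\Sigma_0$.

*Step 3: the linearised dynamics.* Let $U=\tau Q(\tau Q+n)^{-1}G$. Writing $G=G^\eta+(G-G^\eta)$ and using $\|\Gamma_n\|_1\prec1/n$ shows that the kernel of $U$ has $L^1$ norm $\prec n^{-\delta}$. Put $X=(J^{-1}-Ub)\Sigma_0$. Then $\tau QX=\tau Q\Sigma_0+nUb\Sigma_0$, and direct multiplication gives $(J^*)^{-1}HX=I+\mathcal F$, where
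$$\mathcal F=bU^*\{I+(n-a)\Sigma_0\}+\{n(J^*)^{-1}-aJ\}Ub\Sigma_0 .$$
By (S4), $\|\mathcal F\|_{1\to1}\prec n^{-\delta}$. Therefore
$$\Sigma=(I-JUb)\,\Sigma_0\,(I+\mathcal F)^{-1}.$$
This proves (a) and (b), since also $H^{-1}=J^{-1}\Sigma(J^*)^{-1}$.

Finally, $\tau H^{-1}Q=I-H^{-1}J^*aJ$ has norm $\prec1$ on continuous functions. We have $Tf=\tau JH^{-1}Qf_1$, where $f_1=f+Gbf$ is Hölder. Splitting $f_1=f_1^\eta+(f_1-f_1^\eta)$ proves (c). ∎

The last paragraph also shows that $H^{-1}(Q+n)$ has norm $\prec1$ on continuous functions.

**Lemma S3.** *Suppose in addition that $\|\varphi\|_\infty=O_P(1)$. Uniformly in $x$ and for $\log\tau$ in compact sets,*
$$s(x)=A_1a(x)^{r-1}\tau^{-r}\{1+o_P(1)\},$$
$$\int as-\iint a(x)a(z)\Sigma(x,z)^2=r\int as\,\{1+o_P(1)\},$$
$$\iint a(x)a(z)\Sigma(x,z)^2\,(T\Sigma)(x,z)=\frac{2rA_3}{3A_1^2}\int as^2\,\{1+o_P(1)\}.$$

*Proof.* The first formula follows from Lemma S2(b) and (S2). Let $\mathcal C=\iint a(x)a(z)\Sigma(x,z)^3$. By Lemma S2, replacing $\Sigma_x$ by $\Gamma^x$ and then $a(z)$ by $a(x)$ changes $\mathcal C$ by $O_\prec(n^{1-\delta}\varepsilon^4)$. Hence
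$$\mathcal C\sim A_3\int a^{-1}(a/\tau)^{2r}\sim A_3A_1^{-2}\int as^2 .$$

Now hold $a$ fixed and vary $\tau$. The kernels $\Sigma$, $-\partial_\tau\Sigma$ and $\partial_\tau^2\Sigma$ are positive semi-definite. By the Schur product theorem, $\int as$ and $\mathcal C$ are convex in $\tau$. Their asymptotic formulae, proportional to $\tau^{-r}$ and $\tau^{-2r}$, can therefore be differentiated. Since $\tau\partial_\tau\Sigma=-T\Sigma$, this gives the other two formulae. ∎

## S3 The mode

We return to the quantities of Section 2.2. Dots denote derivatives in $\theta$, with $v_0$ fixed. The mode satisfies
$$\tau Q\hat w=J^*(N-a),\qquad \dot{\hat v}=-\tau JH^{-1}Q\hat w. \tag{S6}$$
Put $\Delta=v-\hat v$ and $y=J(w-\hat w)$, so that $\Delta=y-c$ by (S1).

**Lemma S4.** *If $v_0-v\prec e_n$ for a sequence $e_n\le n^{-\delta}$, then $\Delta\prec\varepsilon+e_n^2$. Under (3), the weight $a$ is admissible, and*
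$$\Delta,\ y,\ \dot{\hat v},\ \ddot{\hat v}\prec\varepsilon,\qquad c\prec\varepsilon^2,\qquad G(e^v\Delta),\ G^*(e^v\Delta)\prec n^{-\delta}\varepsilon .$$

*Proof.* By (S1), $c\prec e_n^2$. Let $\bar H$ and $\bar\Sigma$ be formed with the admissible weight $\bar a$. In terms of $u=\hat v-v$, the mode equation is
$$u=c+J\bar H^{-1}(J^*M-\tau Qw)-\bar\Sigma\bar a\{c+\rho(u)\}. \tag{S7}$$
Write $J^*M=M-J^*bG^*M$. Lemma S1(a) and the bound on $\bar H^{-1}(Q+n)$ give $\bar H^{-1}(M-\tau Qw)\prec\varepsilon$. Lemmas S1(b) and S2(a) give $\bar H^{-1}J^*bG^*M\prec\varepsilon$.

Since $\bar\Sigma\bar a$ has norm $\prec1$, the right side of (S7) is a contraction on the ball of radius $n^\eta(\varepsilon+e_n^2)$, for every small $\eta$. Its fixed point solves the first-order condition for (2), and is therefore the mode.

Now assume (3). The bounds on $\Delta$, $y$ and $c$ follow, as does admissibility. Substituting $\hat w=w-J^{-1}y$ in (S6) and using Lemma S1(a) gives $\dot{\hat v}\prec\varepsilon$. A second differentiation gives
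$$\ddot{\hat v}=\dot{\hat v}-2T\dot{\hat v}-\Sigma(a\dot{\hat v}^2)\prec\varepsilon .$$

For the last claim, let $f$ have Hölder norm $\prec1$ and take $\psi=\{J^{-1}(e^{-v}f)\}^\eta$. Testing (S6) against $\psi$ and using Lemma S1 gives
$$\langle\bar a-a,J\psi\rangle=\tau\langle\hat w,Q\psi\rangle-\langle M,\psi\rangle+\langle G^*M,bJ\psi\rangle\prec n^{1/2+C\eta}.$$
The left side equals $n\langle\Delta,f\rangle+O_\prec(n^{1-\eta\delta}\varepsilon+n\varepsilon^2)$. As $\sqrt n=n\varepsilon/\sqrt p$, a small choice of $\eta$ gives $\langle\Delta,f\rangle\prec n^{-\delta}\varepsilon$.

Apply this to $e^v$ times translates of $G^{\eta'}$ and of its reflection, with $\eta'$ sufficiently small. The remaining kernel $G-G^{\eta'}$ has $L^1$ norm $O(n^{-\eta'\delta})$, which completes the proof. ∎

This lemma justifies (3). The logarithm of a positive kernel estimate of $e^v$, with bandwidth $n^{-\eta}$ for small $\eta$, has error $\prec n^{-\delta}$ by Bernstein's inequality. A Type I update averages the modes $\hat v$ over $\theta$, so each undamped update squares the error until it reaches $\varepsilon$.

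A Type II update averages $\hat w$ with the operator weights $H$. Their average $H_{\rm av}$ again has the form covered by Lemma S2, so $H_{\rm av}^{-1}H$ has norm $\prec1$ and the same conclusion holds. Damped updates preserve (3) by convexity.

## S4 Proof of Proposition 3

Put $V=\tau\langle\hat w,Q\hat w\rangle$. Differentiating $\tilde\Lambda$ gives
$$\tilde\Lambda'=-\tfrac12V+\tfrac12\int as-\tfrac12\int as\,\dot{\hat v}. \tag{S8}$$
As quadratic forms, $\pm\dot H\le(1+\|\dot{\hat v}\|_\infty)H$, so $|\dot s|\le(1+\|\dot{\hat v}\|_\infty)s$. By Lemma S4, the last term of (S8) and its derivative are $\prec p\varepsilon$. The contribution of $\dot a$ to the derivative of $\int as$ obeys the same bound. Lemma S3 now shows that $p^{-1}\int as\to\mathcal P$ in $C^1(\Theta)$. It remains to prove that
$$V/p\to\{(1-r)e^{\theta-\theta_0}+r\}\,\mathcal P(\theta)\quad\text{in }C^1(\Theta). \tag{S9}$$

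Let $u=(\tau Q)^{1/2}\hat w$ and $W=(\tau Q)^{1/2}H^{-1}(\tau Q)^{1/2}$. Then $0\le W\le I$, $\dot u=(\frac12-W)u$, and $\|\dot W\|\le2+\|\dot{\hat v}\|_\infty$. Hence $|\dot V|\le V$ and $|\ddot V|\le CV$ with probability tending to one. It is therefore enough to prove (S9) at each fixed $\theta$.

Condition on $\theta_0$. Fix a smooth deterministic function $\varphi$ and $\eta<1/4$, and work on the event $\|v-\varphi\|_\infty\le\eta$. Below, constants depend on $\varphi$ only through a bound on $\|\varphi\|_\infty$. Put
$$a_1=ne^\varphi,\qquad H_1=\tau Q+a_1,\qquad w_1=H_1^{-1}(M+a_1w).$$

By (S6),
$$H_1(\hat w-w_1)=(\bar a-a_1)(w-\hat w)+f,$$
$$f=-J^*bG^*\{M+\bar a\Delta+O_\prec(n\varepsilon^2)\}-\bar a\,G(by)+O_\prec(n\varepsilon^2).$$
Here $by=\beta e^v\Delta+O_\prec(\varepsilon^2)$. Lemmas S1(b) and S4 thus give $\langle f,H_1^{-1}f\rangle=o_P(p)$. Since $|\bar a-a_1|\le2\eta a_1$, it follows that
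$$\langle\hat w-w_1,H_1(\hat w-w_1)\rangle^{1/2}\le4\eta\,\|a_1^{1/2}(w-w_1)\|_2+o_P(\sqrt p). \tag{S10}$$

Both $\tau\langle w_1,Qw_1\rangle$ and $\|a_1^{1/2}(w-w_1)\|_2^2$ are quadratic forms in $(w,M)$ with deterministic kernels. Consider their three parts.

- The Gaussian parts, after whitening $w$, have bounded operators with trace $O(p)$. Their variances are $O(p)$.
- Given $w$, a Poisson part with kernel $0\le\mathcal K\le H_1^{-1}$ has mean $\int\bar a(x)\mathcal K(x,x)\,dx$. Its variance is $2\iint\bar a\bar a\,\mathcal K^2+\int\bar a(x)\mathcal K(x,x)^2\,dx=O(p)$.
- The cross terms have conditional mean zero and conditional variance $O_P(p)$.

In particular, $\|a_1^{1/2}(w-w_1)\|_2^2\le Cp$ with probability tending to one. With $\mathcal A=(\tau Q)^{-1/2}a_1(\tau Q)^{-1/2}$, we also obtain
$$\tau\langle w_1,Qw_1\rangle=\frac{\tau}{\tau_0}\operatorname{tr}\frac{\mathcal A^2}{(I+\mathcal A)^2}+\{1+O(\eta)\}\operatorname{tr}\frac{\mathcal A}{(I+\mathcal A)^2}+o_P(p).$$
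By Lemma S3 with $b=0$, these two traces are asymptotic to $1-r$ and $r$ times $A_1\int(a_1/\tau)^r$, respectively.

Together with (S10), this proves (S9) at the fixed $\theta$ up to an error $O(\eta)$. For each $\eta$, finitely many such events cover a set of arbitrarily high probability, with a bound on $\|\varphi\|_\infty$ that does not depend on $\eta$. Letting $\eta\to0$ completes the proof. ∎

## S5 Proof of Proposition 4

All quantities are now evaluated at $\theta_0$, and $\mathbb E_*$ denotes expectation given $(N,\theta_0)$. For fixed $N$, the likelihood and its derivatives in $w$ are bounded by $Ce^{C\|w\|_\infty}$. This justifies the differentiations and integrations by parts below.

The bounds of the preceding sections also hold inside $\mathbb E_*$. To see this, restrict to the data-measurable event on which $b$, $e^{\pm\hat v}$, $\mu$ and $\dot{\hat v}$ are bounded by $n$, and $N(\mathbb T)\le n^2$. Its complement has probability smaller than any power of $1/n$. On this event, the integrands below are bounded by $n^Ce^{C\|w\|_\infty}$. Hölder's inequality then converts their $\prec$ bounds into moment bounds, which pass to conditional expectations.

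**Step 1: size of the exact score.** We use a partially non-centred parametrisation (Papaspiliopoulos et al., 2007). Split $w=w_{\rm lo}+w_{\rm hi}$ according to whether $q\le n$. Differentiate the density of $w_{\rm lo}$, and write $w_{\rm hi}$ as $\tau^{-1/2}$ times a fixed field. This gives
$$\Lambda'=\mathbb E_*\Big[\tfrac12\sum_{q\le n}(1-\zeta_j^2)-\tfrac12\langle M,J_vw_{\rm hi}\rangle\Big],$$
where the $\zeta_j$ are the standardised real Fourier coefficients of $w$. By (S2), the sum has $O(p)$ terms and $\mathbb E\|w_{\rm hi}\|_2^4=O(\varepsilon^4)$. The second moment of the bracket is therefore at most
$$Cp+Cn\,\mathbb E\big(e^{C\|w\|_\infty}\|w_{\rm hi}\|_2^2\big)\le C'p .$$

**Step 2: an exact identity.** Define
$$\chi=(b_v-b)G_{b_v}^*M,\qquad \mathcal R=a\{\rho(\Delta)-c\}+\chi .$$
By (S1), $\langle M,J_v\psi\rangle=\langle M-\chi,J\psi\rangle$, and
$$M-\chi=(N-a)-ay-\mathcal R .$$
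Let $\psi$ be a data-measurable direction for which $Q\psi$ is a finite measure. Gaussian integration by parts and (S6) give, for a functional $f$ of $w$,
$$\mathbb E_*\partial_\psi f=\mathbb E_*\big[f\,\{\tau\langle Q\psi,w-\hat w\rangle+\langle ay+\mathcal R,J\psi\rangle\}\big]. \tag{S11}$$
Write $\partial_x$ for the derivative in the direction $H^{-1}J^*\delta_x$, and use subscripts for point values. Then $\partial_xy_z=\Sigma_{xz}$, and (S11) becomes
$$\mathbb E_*(y_xf)=\mathbb E_*\partial_xf-\mathbb E_*\{(\Sigma\mathcal R)_xf\}. \tag{S12}$$

Writing the whole of $w$ as $\tau^{-1/2}$ times a fixed field gives $\Lambda'=-\frac12\mathbb E_*\langle M-\chi,Jw\rangle$. Substitute $Jw=J\hat w+y$. Applying (S11) with $f=1$, first with $\psi=\hat w$ and then with $\psi=\dot{\hat w}$, gives
$$-\mathbb E_*\langle ay+\mathcal R,J\hat w\rangle=\tau\,\mathbb E_*\langle Q\hat w,w-\hat w\rangle=\mathbb E_*\langle\mathcal R,\dot{\hat v}\rangle .$$
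Hence
$$\Lambda'=-\tfrac12V-\mathbb E_*\langle\mathcal R,\dot{\hat v}\rangle+\tfrac12\mathbb E_*\langle ay+\mathcal R,y\rangle .$$
Taking $f=y_x$ in (S12) shows that $\mathbb E_*\langle ay,y\rangle=\int as-\mathbb E_*\langle\mathcal R,\Sigma ay\rangle$. Subtracting (S8), we obtain
$$\Lambda'-\tilde\Lambda'=-\big\langle\dot{\hat v},\,\mathbb E_*\mathcal R-\tfrac12as\big\rangle+\tfrac12\mathbb E_*\langle\mathcal R,Ty\rangle. \tag{S13}$$

**Step 3: the linearisation error.** Since $b_v-b\prec\varepsilon$, Lemmas S1(b) and S2(a) give
$$\|\chi\|_1\prec\varepsilon\sqrt n,\qquad \Sigma\chi\prec\varepsilon^2,\qquad \|\Sigma\chi\|_1\prec\varepsilon^2/\sqrt p. \tag{S14}$$
Thus $\chi$ contributes $O_\prec(\varepsilon\sqrt p)$ to (S13). We also have $\Sigma\mathcal R\prec\varepsilon^2$.

To treat $c$, put $\psi=J^{-1}c=G\{b\rho(v-v_0)\}$ and $\psi_1=H^{-1}J^*ac$. The function $\psi_1$ minimises
$$\psi'\mapsto\tau\langle\psi',Q\psi'\rangle+\int a\{J(\psi-\psi')\}^2,$$
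and $J(\psi-\psi_1)=Tc$. Compare it with the projection of $\psi$ on the frequencies with $q\le n$. In both families, $\min(q,n)|\widehat G|^2\le C(1+n\ell^4)$. Since $n\ell^4\varepsilon^2=\ell^{4-D}\le1$, we get
$$\tau\langle\psi_1,Q\psi_1\rangle+\int a(Tc)^2\prec(1+n\ell^4)\varepsilon^4\le2\varepsilon^2. \tag{S15}$$
The operator $aT$ is symmetric, so
$$\langle ac,Ty\rangle=\langle aTc,y\rangle\prec\varepsilon\sqrt p,\qquad |\langle\dot{\hat v},ac\rangle|=\tau|\langle Q\hat w,\psi_1\rangle|\le\sqrt V\,O_\prec(\varepsilon).$$
By (S9), $V=O_P(p)$. With $\rho_x=\rho(\Delta_x)$, equation (S13) therefore reduces to
$$\Lambda'-\tilde\Lambda'=-\big\langle a\dot{\hat v},\,\mathbb E_*\rho-\tfrac12s\big\rangle+\tfrac12\mathbb E_*\langle a\rho,Ty\rangle+o_P(\sqrt p). \tag{S16}$$

We need one further bound on $c$. By (S1), $\partial_xc=G_{b_v}(b_v-b)\Sigma_x$. Since $G\in L^{3/2}$ and $\|\Sigma_x\|_3\prec\varepsilon^2p^{-1/3}$,
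$$\partial_xc_z\prec n^{-\delta}\varepsilon^3. \tag{S17}$$

**Step 4: posterior moments.** Apply (S12), using $\Sigma\mathcal R\prec\varepsilon^2$ and (S17). The choices $f=1$, $y_z$, $y_x^2$, $c_z$ and $y_xy_z^2$ give, in turn,
$$\mathbb E_*y_x\prec\varepsilon^2,\qquad \mathbb E_*y_xy_z=\Sigma_{xz}+O_\prec(\varepsilon^3),\qquad \mathbb E_*y_x^3\prec\varepsilon^4,$$
$$\mathbb E_*y_xc_z\prec n^{-\delta}\varepsilon^3,\qquad \mathbb E_*y_x^2y_z^2=s_xs_z+2\Sigma_{xz}^2+O_\prec(\varepsilon^5).$$
Since $\rho=y^2/2-yc+y^3/6+O_\prec(\varepsilon^4)$, the last formula implies
$$\mathbb E_*\rho_x\rho_z=\tfrac14s_xs_z+\tfrac12\Sigma_{xz}^2+O_\prec(\varepsilon^5). \tag{S18}$$
Put $j=\mathbb E_*(e^\Delta-1)$, so that $j\prec\varepsilon^2$. The choice $f=\rho_z$ gives
$$\mathbb E_*y_x\rho_z=\Sigma_{xz}\,j_z-\mathbb E_*\{(\Sigma\mathcal R)_x\rho_z\}+O_\prec(n^{-\delta}\varepsilon^4), \tag{S19}$$
and the whole expression is $\prec\varepsilon^4$.

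We can now sharpen the second moment. By (S12),
$$\mathbb E_*y_x^2-s_x=-\int\Sigma_{xz}a_z\,\mathbb E_*\{y_x(\rho_z-c_z)\}\,dz-\mathbb E_*\{y_x(\Sigma\chi)_x\}.$$
The preceding bounds and (S14) show that this has $L^1$ norm $\prec n^{-\delta}\varepsilon^3$. Hence
$$\|\mathbb E_*\rho-\tfrac12s\|_1\prec n^{-\delta}\varepsilon^3. \tag{S20}$$
The first term on the right of (S16) is therefore $o_P(n\varepsilon^4)$.

**Step 5: the leading term.** By Lemma S2(b), $s$ differs by $O_\prec(n^{-\delta}\varepsilon^2)$ from $x\mapsto\Gamma_{\bar a(x)}(0)$. The latter function has Hölder norm $\prec\varepsilon^2$. Lemma S2(c) and (S15) thus give
$$\|Ts\|_1+\|Tc\|_1\prec n^{-\delta}\varepsilon^2. \tag{S21}$$
Since $e^\Delta-1=y+\rho-c$ and $\mathbb E_*y=-\Sigma\,\mathbb E_*\mathcal R$, we have
$$j=T\,\mathbb E_*(\rho-c)-\Sigma\,\mathbb E_*\chi .$$
Equations (S14), (S20) and (S21) give $\|j\|_1\prec n^{-\delta}\varepsilon^2$.

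Apply $T$ to (S19) in the variable $x$, set $x=z$, and integrate against $a_z$. This gives
$$\mathbb E_*\langle a\rho,Ty\rangle=-\mathbb E_*\langle a\rho,T\Sigma\mathcal R\rangle+o_P(n\varepsilon^4).$$
The operators $T$ and $\Sigma a$ commute. By (S14) and (S21), we may therefore replace $\mathcal R$ by $a\rho$. Now use (S18). Its first term contributes $\frac14\langle as,\Sigma aTs\rangle=o_P(n\varepsilon^4)$, again by (S21). What remains of (S16) is
$$\Lambda'-\tilde\Lambda'=-\tfrac14\iint a_xa_z\,\Sigma_{xz}^2\,(T\Sigma)_{xz}+o_P(n\varepsilon^4+\sqrt p).$$
Lemma S3 completes the proof. ∎

## S6 Proofs of Theorem 1 and Corollary 2

**Part (a).** By Proposition 3, $\{\tilde\Lambda-\tilde\Lambda(\theta_0)\}/p$ converges in $C^2(\Theta)$. The limit has its unique maximum at the interior point $\theta_0$, with second derivative $-\frac12(1-r)\mathcal P(\theta_0)$. Hence $\tilde\theta\to\theta_0$, and Lemma S3 gives the limits of $\tilde I/p$ and $\tilde B/\varepsilon^2$.

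With probability tending to one, $\tilde\Lambda(\theta)-\tilde\Lambda(\tilde\theta)$ is at most $-p(\theta-\tilde\theta)^2$ times a positive random variable that does not depend on $n$. Since $\pi$ is bounded, continuous and positive at $\theta_0$, dominated convergence on the scale $\tilde I^{-1/2}$ gives the normal approximation.

**Part (b).** The mean value theorem gives
$$\tilde\Lambda'(\theta_0)=\tilde I(\tilde\theta-\theta_0)\{1+o_P(1)\}.$$
Since $r/(1-r)=D/(2\nu)$, the leading term in Proposition 4 is $-\tilde I\tilde B\{1+o_P(1)\}$. Therefore
$$\Lambda'(\theta_0)=\tilde I(\tilde\theta-\theta_0)\{1+o_P(1)\}-\tilde I\tilde B\{1+o_P(1)\}+o_P(\sqrt p). \tag{S22}$$
The left side is $O_P(\sqrt p)$, which proves (b).

**Part (c).** We use Stein's equation (Chen et al., 2011, Lemma 2.4). For measurable $h$ with $|h|\le1$, the equation
$$f'(t)-tf(t)=h(t)-\int h\,d\Phi$$
has a solution for which $f$ and $f'$, and hence $tf(t)$, are bounded by an absolute constant.

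If $\nu\ge D/4$, then $\tilde B=O_P(p^{-1/2})$. Put $t=\tilde I^{1/2}(\theta_0-\tilde\theta+\tilde B)$. By (b) and (S22),
$$\tilde I^{-1/2}\Lambda'(\theta_0)+t\to0\quad\text{in probability}.$$
Given $N$, the law of $\theta_0$ is the exact posterior. Integration by parts in $\theta$ therefore gives
$$\mathbb E\big[f'(t)+f(t)\,\tilde I^{-1/2}\{\Lambda'(\theta_0)+\pi'(\theta_0)/\pi(\theta_0)\}\bigm|N\big]=0 .$$
Restrict to the data-measurable event $\tilde I\ge\eta p$. There, $\tilde I^{-1/2}\Lambda'(\theta_0)$ is bounded in $L^2$ by Proposition 4. Also $\mathbb E|\pi'(\theta_0)/\pi(\theta_0)|=\int|\pi'|<\infty$. By uniform integrability,
$$\sup_h\big|\mathbb E\{f'(t)-tf(t)\mid N\}\big|\to0$$
in probability on that event. Letting $\eta\to0$ proves (c).

**Part (d).** First evaluate all quantities at $\theta_0$, and put $t=\Delta_x/\sqrt{s_x}$. Let $f$ solve Stein's equation for a continuous $h$, and apply (S12) to $f(t)$. By (S17), $c\prec\varepsilon^2$ and $\Sigma\mathcal R\prec\varepsilon^2$, we obtain $\mathbb E_*\{f'(t)-tf(t)\}\to0$ uniformly in $h$. Thus the law of $v(x)$ given $(N,\theta_0)$ is close in total variation to $N(\hat v(x),s(x))$.

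By (b) and Lemma S4, replacing $\theta_0$ by $\tilde\theta$ changes $\hat v(x)$ by $o_P(\varepsilon)$. It changes $s(x)$ by a factor $1+o_P(1)$. Averaging over $\theta_0$ given $N$ proves (d). ∎

**Proof of Corollary 2.** By (a), $\tilde I^{1/2}\tilde B$ tends in probability to $0$, $Z$ or $\infty$ in the three cases. In the first two, (a) and (c) reduce the comparison to two normal laws with the same variance. The coverage of an interval is the expectation of its exact posterior probability, which gives the stated limits. Part (c) also gives the claim about the shifted posterior.

In the third case, (b) shows that $\theta_0<\tilde\theta-\tilde B/2$ with probability tending to one. The exact posterior mass of this half-line therefore tends to one. By (a), its INLA posterior mass tends to zero, and it is disjoint from the credible interval with probability tending to one. ∎
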